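\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Graph of Critical Pairs of a Circular-Arc Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrera-Cruz, Garcia, Harris, Kubik, Smith, Talbott, Taylor and Trotter proved that the dimension of a crown equals the chromatic number of its graph of critical pairs. Crowns are very special inclusion orders of arcs on a circle, and we study the same equality for all such orders. It holds for every one of height two, and so for every subposet of a crown. At arbitrary height, it holds whenever the chromatic number is at least~$8$. This threshold is best possible: equality can fail when the chromatic number is $4$, $5$, $6$ or~$7$. The positive results come from a min--max formula for the dimension. We also answer a question of those authors by listing all the ways in which dimension and chromatic number can differ for a set of critical pairs of a crown. There are exactly four.
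\end{abstract}

\maketitle

\section{Introduction}

The posets that motivate this paper are the \textit{crowns} of Trotter~\cite{Tr74}. Given $n\ge3$ and $k\ge0$, the crown $S_n^k$ has minimal elements $a_i$ and maximal elements $b_j$, indexed by $\Z_{n+k}$, with $a_i<b_j$ unless $j-i\in\{0,1,\dots,k\}$. Its dimension is $\lceil 2(n+k)/(k+2)\rceil$.

Every poset has a \textit{graph of critical pairs}, in which $(x,y)$ and $(x',y')$ are adjacent when $x\le y'$ and $x'\le y$. The chromatic number of this graph is a lower bound on the dimension. For crowns, the bound was conjectured to be exact (see~\cite{GHKPT}), and this was proved by Barrera-Cruz et al.

\begin{theorem}[\cite{BC}]\label{thm:old}
For all $n\ge3$ and $k\ge0$, the graph $G_n^k$ of critical pairs of $S_n^k$ satisfies $\chi(G_n^k)=\dim(S_n^k)$.
\end{theorem}

In~\cite{BC}, this is deduced from the independence number of $G_n^k$, which is found by a detailed study of the maximal independent sets. We take a different route, which needs no symmetry and applies to a much larger class.

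An \textit{arc} is a non-empty proper subset of $\Z_N$ whose elements are cyclically consecutive. An \textit{arc order} is a set of arcs of $\Z_N$, for some $N$, ordered by inclusion. The crown $S_n^k$ is the arc order with $N=n+k$ that consists of all arcs with $1$ or $n-1$ points:
\begin{equation}\label{eq:crown}
a_i=\{i\},\qquad b_j=\Z_N-\{j-k,\dots,j\}.
\end{equation}
Our first main theorem extends Theorem~\ref{thm:old} to arcs of arbitrary lengths and positions.

\begin{theorem}\label{thm:main-1}
Let $P$ be an arc order that is not a chain, and let $G$ be its graph of critical pairs. Then $\dim(P)=\chi(G)$ in each of the following cases.
\begin{enumerate}
\item The height of $P$ is at most $2$. This includes all subposets of crowns.
\item Every one-point arc belongs to $P$, and $\chi(G)\ge5$.
\item $\chi(G)\ge8$.
\end{enumerate}
\end{theorem}

One might hope that equality holds for all arc orders. Our second main theorem shows that it does not, and that neither $5$ nor $8$ can be lowered.

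\begin{theorem}\label{thm:main-2}
For each $d\in\{4,5,6,7\}$, there is an arc order of dimension $d+1$ whose graph of critical pairs has chromatic number $d$. For $d=4$, there is such an arc order containing every one-point arc.
\end{theorem}

Dimension and chromatic number also make sense for a set $S$ of incomparable pairs. Barrera-Cruz et al.\ \cite[Section~7]{BC} asked whether $\dim(S)=\chi(S)$ for sets of critical pairs of a crown, and they expected not. Their independent, non-reversible sets already have $\chi(S)=1<\dim(S)$. Our third main theorem gives the complete list of exceptions.

\begin{theorem}\label{thm:main-3}
Let $S$ be a non-empty set of critical pairs of a crown. Then either $\dim(S)=\chi(S)$, or $(\chi(S),\dim(S))$ is one of
\[
(1,2),\quad(2,3),\quad(2,4),\quad(3,4).
\]
All four exceptions occur in $S_6^5$.
\end{theorem}

The positive results rest on a min--max formula. In Section~\ref{sec:notation}, we attach to $S$ a rational number $\lambda(S)$, its \textit{density}. Informally, it is the largest average number of steps per revolution in a closed walk that travels around the circle through pairs of $S$. Write $X(S)$ and $Y(S)$ for the sets of first and second coordinates of the pairs in $S$, and put
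\[
t(S)=\begin{cases}
4&\text{if both $X(S)$ and $Y(S)$ are antichains,}\\
5&\text{if exactly one of them is an antichain,}\\
8&\text{otherwise.}
\end{cases}
\]
Below, $\omega$, $\chi_f$ and $\chi_c$ are the clique number and the fractional and circular chromatic numbers.

\begin{theorem}\label{thm:minmax}
Let $S$ be a non-empty set of incomparable pairs in an arc order.
\begin{enumerate}
\item $\dim(S)\le\lceil\lambda(S)\rceil\le\omega(S)+2$.
\item If $\lambda(S)\ge t(S)$, then
\[
\chi_f(S)=\chi_c(S)=\lambda(S)\quad\text{and}\quad\chi(S)=\dim(S)=\lceil\lambda(S)\rceil.
\]
\item If $\chi(S)\ge t(S)$, then $\dim(S)=\chi(S)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:notation} collects background material and defines density. Section~\ref{sec:rev} constructs reversible sets and gives the upper bounds. Section~\ref{sec:ind} bounds independent sets and finishes the proof of Theorem~\ref{thm:minmax}. Section~\ref{sec:two} treats height two and finishes the proof of Theorem~\ref{thm:main-1}. Theorems~\ref{thm:main-3} and~\ref{thm:main-2} are proved in Sections~\ref{sec:crown} and~\ref{sec:examples}, respectively. The questions left open are described in Section~\ref{sec:close}.

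\section{Notation, Terminology, and Background Material}\label{sec:notation}

Our reference for dimension theory is~\cite{Book}. Let $P$ be a finite poset that is not a chain, and let $\Inc(P)$ be its set of ordered incomparable pairs. A set of such pairs is \textit{reversible} if some linear extension puts $x$ above $y$ for every pair $(x,y)$ in the set. An \textit{alternating cycle} is a cyclic sequence of incomparable pairs $(x_i,y_i)$, $i\in\Z_s$, with $s\ge2$ and $x_i\le y_{i-1}$ for all $i$. By a lemma of Trotter and Moore~\cite{TM}, a set is reversible exactly when it contains no alternating cycle.

For non-empty $S\subseteq\Inc(P)$, let $\dim(S)$ be the least number of reversible sets that cover $S$. We make $S$ a graph by joining $(x,y)$ to $(x',y')$ when $x\le y'$ and $x'\le y$. The symbols $\omega(S)$, $\chi(S)$, $\chi_f(S)$ and $\chi_c(S)$ refer to this graph. Reversible sets are independent, so $\chi(S)\le\dim(S)$.

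A pair $(x,y)\in\Inc(P)$ is \textit{critical} if every element below $x$ is below $y$ and every element above $y$ is above $x$. The graph $G$ of critical pairs is the graph on the set $\Crit(P)$ of these pairs, and $\dim(P)=\dim(\Crit(P))$. For each $(x,y)\in\Inc(P)$, there is a critical pair $(x',y')$ with $x'\le x$ and $y\le y'$, and the replacement of $(x,y)$ by $(x',y')$ preserves adjacency. Hence $\chi(G)=\chi(\Inc(P))\ge2$. We need the following theorem of Cogis~\cite{Cogis}, in the form given in~\cite{FT}.

\begin{theorem}[Cogis]\label{thm:cogis}
We have $\dim(P)\le2$ if and only if $\chi(G)\le2$.
\end{theorem}

Recall that $\chi_c$ is the least $c\ge1$ for which the vertices can be mapped to a circle of circumference $c$ with adjacent vertices at distance at least $1$. Every graph satisfies $\chi_f\le\chi_c\le\chi$; see~\cite{Zhu}. If a list of $m$ vertices, with repetitions allowed, has at most $p$ entries in each independent set, then $\chi_f\ge m/p$.

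For general posets, Felsner and Trotter~\cite{FT} showed that the dimension can be much larger than $\chi(G)$. Apart from~\cite{BC} and Theorem~\ref{thm:cogis}, the closest positive result we know is due to Abueida, Busch and Sritharan~\cite{ABS}. They proved the analogous equality for chain subgraph covers of bipartite graphs with no induced $6$-cycle. These graphs include the bipartite intersection graphs of intervals on a line, and Lemma~\ref{lem:antichain} below is a form of that special case. On a circle, induced $6$-cycles do occur. In $S_n^k$, they are present whenever $n\le2k$, as the strict alternating cycles of size $3$ in~\cite{BC}.

For the comparability graphs of arc orders, see Rotem and Urrutia~\cite{RU}. The potential function in Section~\ref{sec:rev} is a standard device going back to Minty~\cite{Minty}. Formulas that round up a fractional optimum are familiar from the coloring of proper circular-arc graphs~\cite{OBB}.

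\medskip
\noindent\textbf{Convention.}\quad From now on, $P$ is an arc order on $\Z_N$ and $S$ is a non-empty subset of $\Inc(P)$. The complement of an arc $y$ is again an arc, denoted $\bar y$. Thus $x\le y$ if and only if $x\cap\bar y=\emptyset$.

\subsection{Lifting Pairs to the Line}

For an interval $I$ of integers, let $\ell(I)$ and $r(I)$ be its least and greatest elements. Write $I<K$ when $r(I)<\ell(K)$. A \textit{lift} of $(x,y)\in S$ is a pair $e=(I,K)$ of \textit{intersecting} intervals that reduce bijectively modulo $N$ to $x$ and $\bar y$, respectively. We say that $e$ \textit{projects} to $(x,y)$.

The translation $\rho(I,K)=(I+N,K+N)$ acts on lifts, and the lifts of each pair form one or two $\rho$-orbits. Let $z(e)$ be the least point of $I\cap K$.

For lifts $e=(I,K)$ and $e'=(I',K')$, define
\[
e\prec e'\quad\Longleftrightarrow\quad I<K'\ \text{ and }\ K<I'.
\]
Suppose $e\prec e'$. Then $\ell(I)\le r(K)<\ell(I')$ and $r(I)<\ell(K')\le r(I')$, and similarly for $K$ and $K'$. So \textit{all four endpoints strictly increase} from $e$ to $e'$. It follows that $\prec$ is a strict partial order, and it is invariant under $\rho$. Note also that $z(e)$ is to the left of $I'\cup K'$, while $z(e')$ is to the right of $I\cup K$.

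The definition of $\prec$ is symmetric in the two coordinates. Exchanging them amounts to replacing every arc of $P$ by its complement and $(x,y)$ by $(\bar y,\bar x)$.

\begin{lemma}\label{lem:adj}
Two lifts $e$ and $e'$ project to adjacent pairs if and only if $e\prec\rho^je'\prec\rho e$ for some integer $j$.
\end{lemma}

\begin{proof}
Let $e=(I,K)$ and $e'=(I',K')$ project to $(x,y)$ and $(x',y')$. If $e\prec e'\prec\rho e$, then $I<K'<I+N$ and $K<I'<K+N$. Hence $x\le y'$ and $x'\le y$.

Conversely, suppose the pairs are adjacent. Then $z(e)\not\equiv z(e')\pmod N$, and we may translate $e'$ so that $z(e)<z(e')<z(e)+N$. The interval $K'$ contains $z(e')$ and misses both $I$ and $I+N$, so it lies between them. In the same way, $I'$ lies between $K$ and $K+N$.
\end{proof}

\subsection{Density}

A \textit{closed chain} of \textit{length} $m\ge1$ and \textit{winding number} $p$ is a sequence of lifts of pairs in $S$ with
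\[
e_0\prec e_1\prec\dots\prec e_m=\rho^pe_0.
\]
Necessarily $p\ge1$. We extend the sequence to all integer indices by $e_{i+m}=\rho^pe_i$. The \textit{density} $\lambda(S)$ is the maximum of $m/p$ over all closed chains. A closed chain attaining it is \textit{extremal}.

To see that the maximum exists, choose one lift from each $\rho$-orbit. Form the complete digraph, with loops, on these lifts. Give the edge from $e$ to $e'$ as its weight the least integer $w$ with $e\prec\rho^we'$. Then $1/\lambda(S)$ is the minimum mean weight of a cycle in this finite digraph.

\section{Reversible Sets}\label{sec:rev}

In this section, we prove the first statement of Theorem~\ref{thm:minmax}. Write $\lambda=\lambda(S)$.

\begin{lemma}\label{lem:antichain}
Every $\prec$-antichain projects to a reversible set.
\end{lemma}

\begin{proof}
An alternating cycle in the projection gives a cyclic sequence $(I_i,K_i)$, $i\in\Z_s$, of members of the antichain with $I_i\cap K_{i-1}=\emptyset$ for all $i$. Take a shortest sequence with this property. Clearly $s\ge2$.

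If $s=2$, we may assume $I_0<K_1$ or $K_0<I_1$, by labeling the two lifts in the order of their points $z$. In the first case $\ell(K_0)\le r(I_0)<\ell(K_1)\le r(I_1)$, so the disjoint intervals $K_0$ and $I_1$ satisfy $K_0<I_1$. The second case is symmetric. Either way, the two lifts are comparable, a contradiction.

If $s\ge3$, minimality shows that $I_i\cap K_j=\emptyset$ only when $j=i-1$. Two of these $s$ disjoint pairs of intervals appear in the same order, say $I_i<K_{i-1}$ and $I_j<K_{j-1}$ with $i\ne j$ and $r(I_i)\le r(I_j)$. Then $I_i<K_{j-1}$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:potential}
There is a real function $\phi$ on the lifts such that $\phi(\rho e)=\phi(e)+\lambda$ for all $e$, and $\phi(e')\ge\phi(e)+1$ whenever $e\prec e'$.
\end{lemma}

\begin{proof}
Fix a lift $g$. Let $\phi(e)$ be the supremum of $j+\lambda w$ over all chains $\rho^wg\prec e_1\prec\dots\prec e_j=e$ with $j\ge1$. Such chains exist, since $w$ may be very negative. Choose $w'$ with $e\prec\rho^{w'}g$. Appending $\rho^{w'}g$ closes the chain, so $j+1\le\lambda(w'-w)$. Thus $\phi(e)\le\lambda w'$ is finite. The two properties follow by translating chains and by extending them.
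\end{proof}

\begin{proposition}\label{pro:upper}
We have $\dim(S)\le\lceil\lambda\rceil\le\omega(S)+2$. If $\lambda\ge1$, then also $\chi_c(S)\le\lambda$.
\end{proposition}

\begin{proof}
For each pair in $S$, choose a lift with $0\le\phi<\lambda$. For $0\le i<\lceil\lambda\rceil$, the chosen lifts with $i\le\phi<i+1$ form an antichain. So $\dim(S)\le\lceil\lambda\rceil$ by Lemma~\ref{lem:antichain}. By Lemma~\ref{lem:adj}, the values of $\phi$ at adjacent pairs are at distance at least $1$ modulo $\lambda$. This gives the bound on $\chi_c$.

Now put $h=\omega(S)+2$ and take a closed chain $(e_i)$ of length $m$ and winding number $p$. Suppose $z(e_{i+h})\le z(e_i)+N$ for some $i$. Then the intervals of $e_{i+1},\dots,e_{i+h-1}$ all lie strictly between $z(e_i)$ and $z(e_i)+N$. Hence $e_a\prec e_b\prec\rho e_a$ whenever $i<a<b<i+h$, and we have a clique of size $\omega(S)+1$. This is impossible, so $z(e_{i+h})>z(e_i)+N$ for every $i$. Applying this $m$ times gives $phN>mN$, so $m/p<h$.
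\end{proof}

\section{Independent Sets: Arbitrary Height}\label{sec:ind}

To obtain a lower bound, we show that an independent set contains only a small part of a well-chosen closed chain.

Among the extremal closed chains, fix one, $(e_i)$, whose winding number $p$ is least. Let $m=\lambda p$ be its length. With $\phi$ as in Lemma~\ref{lem:potential}, we have $\phi(e_m)-\phi(e_0)=m$. Therefore $\phi(e_{i+1})=\phi(e_i)+1$ for all $i$.

The lifts $e_0,\dots,e_{m-1}$ lie in different $\rho$-orbits. Otherwise the chain would split into two closed chains whose lengths sum to $m$ and whose winding numbers sum to $p$. Both would be extremal, contrary to the choice of $p$.

Call the lifts $\rho^je_i$ \textit{nodes}. They form $m$ orbits under $\rho$, and they are partitioned into the $p$ chains
\[
\{\rho^je_i:i\in\Z\},\qquad 0\le j<p,
\]
which we call \textit{strands}.

\begin{lemma}\label{lem:shortcut}
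If $u\prec v$ are nodes on different strands, then $\phi(v)-\phi(u)>1$.
\end{lemma}

\begin{proof}
Suppose $\phi(v)-\phi(u)=1$. After a translation, $u=e_i$ and $v=\rho^je_{i'}$ with $i-m<i'\le i$. The closed chain $e_{i'}\prec\dots\prec e_i\prec\rho^je_{i'}$ has length $i-i'+1=j\lambda$, so it is extremal. Its length is at most $m$, so $j\le p$, and minimality gives $j=p$. But then $u$ and $v$ are on the same strand.
\end{proof}

The next lemma is the key step. It says that nodes which are far apart must be comparable.

\begin{lemma}\label{lem:spread}
Let $u$ and $v$ be nodes with $u\not\prec v$. Then $\phi(v)-\phi(u)<3$. If $X(S)$ or $Y(S)$ is an antichain, then $\phi(v)-\phi(u)<2$.
\end{lemma}

\begin{proof}
Put $\delta=\phi(v)-\phi(u)$ and assume $\delta\ge2$. We show that $\delta<3$ and that neither $X(S)$ nor $Y(S)$ is an antichain.

The nodes $u$ and $v$ lie on different strands. List these strands in order as $u_i=(I_i,K_i)$ and $v_i=(I'_i,K'_i)$, with $u_0=u$ and $v_0=v$. Then $\phi(u_i)-\phi(v_j)=i-j-\delta$. By symmetry, we may assume that $I_0<K'_0$ fails. So
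\begin{equation}\label{eq:cross}
r(I'_{-1})<\ell(K'_0)\le r(I_0)<\ell(K_1).
\end{equation}
Since endpoints increase along strands, each of $I'_{-2},I'_{-1}$ is to the left of each of $K_1,K_2$. Moreover, $K'_{-2}<I'_{-1}<K_1<I_2$. Thus $v_{-2}\prec u_2$, and Lemma~\ref{lem:shortcut} gives $4-\delta>1$.

Since $3-\delta\le1$, the same lemma shows that $v_{-2}\not\prec u_1$ and $v_{-1}\not\prec u_2$. As $I'_{-2}<K_1$ and $I'_{-1}<K_2$, this forces $\ell(I_1)\le r(K'_{-2})$ and $\ell(I_2)\le r(K'_{-1})$. Hence
\[
\ell(I_0)<\ell(I_1)\le r(K'_{-2})<\ell(I'_{-1})
\quad\text{and}\quad
r(K_1)<\ell(I_2)\le r(K'_{-1})<r(K'_0).
\]
Together with~\eqref{eq:cross}, these give $I'_{-1}\subsetneq I_0$ and $K_1\subsetneq K'_0$. The first inclusion gives two comparable elements of $X(S)$, and the second gives two comparable elements of $Y(S)$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $X(S)$ and $Y(S)$ are both antichains, and let $u_0\prec u_1\prec u_2\prec u_3$ be lifts. Then every lift $f$ satisfies $u_0\prec f$ or $f\prec u_3$.
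\end{lemma}

\begin{proof}
Write $u_i=(I_i,K_i)$ and $f=(I,K)$, and suppose $u_0\not\prec f$. By symmetry, we may assume $\ell(K)\le r(I_0)$, so that $\ell(K)<\ell(K_1)$. Since $K$ does not properly contain $K_1$,
\[
r(K)<r(K_1)<\ell(I_2)<\ell(I_3).
\]
In particular, $\ell(I)\le r(K)<\ell(I_2)$. Since $I$ does not properly contain $I_2$, we get $r(I)<r(I_2)<\ell(K_3)$. So $f\prec u_3$.
\end{proof}

\begin{proposition}\label{pro:count}
If $\lambda\ge t(S)$, then at most $p$ of $e_0,\dots,e_{m-1}$ project into any one independent set. Consequently, $\chi_f(S)\ge\lambda$.
\end{proposition}

\begin{proof}
Let $W$ be an independent set, and fix a node $f$ that projects into $W$. From each orbit of nodes projecting into $W$, select the first member $u$ with $u\not\prec f$. Then $f\not\prec u$ as well. Otherwise $\rho^{-1}u\prec f\prec u$, and Lemma~\ref{lem:adj} would give an edge in $W$.

It suffices to show that no strand contains two selected nodes. Suppose that $u\prec v$ are selected nodes on one strand. Then $j=\phi(v)-\phi(u)$ is a positive integer. Put $c=3$ if $t(S)=8$, and $c=2$ otherwise.

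Since $W$ is independent, $v\not\prec\rho u$. Lemma~\ref{lem:spread} therefore gives
\[
\lambda<j+c.
\]
Applying that lemma to $u\not\prec f$ and to $f\not\prec v$ gives $j\le2c-1$. So $\lambda<8$ when $t(S)=8$, and $\lambda<5$ when $t(S)=5$. When $t(S)=4$, Lemma~\ref{lem:four} gives $j\le2$, so $\lambda<4$. Each case contradicts $\lambda\ge t(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Statement~(1) is in Proposition~\ref{pro:upper}. If $\lambda\ge t(S)$, then Propositions~\ref{pro:upper} and~\ref{pro:count} give
\[
\lambda\le\chi_f(S)\le\chi_c(S)\le\lambda
\quad\text{and}\quad
\lceil\lambda\rceil\le\chi(S)\le\dim(S)\le\lceil\lambda\rceil.
\]
This is~(2). For~(3), we may now assume $\lambda<t(S)$, and then $\dim(S)\le t(S)\le\chi(S)\le\dim(S)$.
\end{proof}

Taking $S=\Crit(P)$ proves the third case of Theorem~\ref{thm:main-1}. For the second case, suppose that $P$ contains all one-point arcs, and let $(x,y)$ be critical. Some point $a$ of $x$ is not in $y$, and criticality forces $x=\{a\}$. So $X(\Crit(P))$ is an antichain and $t(\Crit(P))\le5$.

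\section{Independent Sets: Height Two}\label{sec:two}

Let $S_0$ be the set of incomparable pairs $(x,y)$ with $x\in\Min(P)$ and $y\in\Max(P)$. All of them are critical. For this set, the threshold can be lowered to $2$, because intervals from different strands can be recombined.

\begin{lemma}\label{lem:sort}
If $S_0\neq\emptyset$ and $\lambda(S_0)\ge2$, then $\chi_f(S_0)=\chi_c(S_0)=\lambda(S_0)$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:ind} with $S=S_0$. There is no proper inclusion among the first intervals of lifts, so their left and right endpoints order them in the same way. The same holds for the second intervals.

For a real number $s$, consider the nodes with $\phi\ge s$. Let $I(s)$ be the leftmost of their first intervals, and let $K(s)$ be the leftmost of their second intervals. Choose such nodes $(I,K)$ and $(I',K')$ with $I=I(s)$ and $K'=K(s)$. Then
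\[
\ell(I)\le\ell(I')\le r(K')\quad\text{and}\quad\ell(K')\le\ell(K)\le r(I),
\]
so $I(s)$ meets $K(s)$. A minimal element that is not contained in a maximal element is incomparable to it. Hence $w(s)=(I(s),K(s))$ is a lift of a pair in $S_0$. Clearly $w(s+\lambda)=\rho w(s)$.

We claim that $w(s)\prec w(s')$ whenever $s'\ge s+1$. Indeed, $K(s')$ belongs to a node with $\phi\ge s'$. The preceding node on its strand has $\phi\ge s$, and its first interval is to the left of $K(s')$. Thus $I(s)<K(s')$, and by symmetry $K(s)<I(s')$.

For $i\in\Z_m$, let $w_i$ be the projection of $w(i/p)$. By Lemma~\ref{lem:adj}, $w_i$ and $w_j$ are adjacent when $i$ and $j$ are at cyclic distance at least $p$. Consider the indices of the $w_i$ in an independent set, and shift them so that one is $0$. They all lie in $\{1-p,\dots,p-1\}$. Since $m\ge2p$, they include at most one of $i$ and $i-p$ for each $0<i<p$. So there are at most $p$ of them, and $\chi_f(S_0)\ge m/p$. Proposition~\ref{pro:upper} gives the reverse bound.
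\end{proof}

A poset of height two, even a subposet of a crown, may have critical pairs outside $S_0$. The next lemma disposes of them.

\begin{lemma}\label{lem:extreme}
Suppose $\lambda(S)>3$, and let $(x,y)$ be the projection of a member of an extremal closed chain. Then $x$ is not maximal in $P$, and $y$ is not minimal in $P$.
\end{lemma}

\begin{proof}
Write the chain as $e_i=(I_i,K_i)$, with $e_0$ projecting to $(x,y)$. By symmetry, it is enough to exclude the case where $y$ is minimal.

Let $J$ be the interval of integers strictly between $K_0$ and $K_0+N$. It reduces bijectively to $y$. From $I_{-1}<K_0<I_1$, we get $r(I_{-1})+N\le r(J)$ and $\ell(J)\le\ell(I_1)$. If $y$ is minimal, neither $I_{-1}+N$ nor $I_1$ is properly contained in $J$. Therefore
\[
\ell(I_{-1})+N\le\ell(J)\le\ell(I_1)
\quad\text{and}\quad
r(I_{-1})+N\le r(J)\le r(I_1).
\]
It follows that
\[
r(I_{-2})+N<r(I_1)<\ell(K_2)
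\quad\text{and}\quad
r(K_{-2})+N<\ell(I_1)<\ell(I_2).
\]
So $\rho e_{-2}\prec e_2$. But $\phi(e_2)-\phi(\rho e_{-2})=4-\lambda(S)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the first case of Theorem~\ref{thm:main-1}]
If $\dim(P)\le3$, the result follows from $\chi(G)\ge2$ and Theorem~\ref{thm:cogis}. So assume $\dim(P)\ge4$, and let $\lambda=\lambda(\Crit(P))$. Then $\lambda>3$ by Proposition~\ref{pro:upper}.

Each element of $P$ is minimal or maximal. By Lemma~\ref{lem:extreme}, an extremal closed chain therefore projects into $S_0$, and $\lambda(S_0)=\lambda$. Lemma~\ref{lem:sort} now gives $\chi(G)\ge\lceil\lambda\rceil\ge\dim(P)$, as required.
\end{proof}

\section{Sets of Critical Pairs of a Crown}\label{sec:crown}

Represent $S_n^k$ as in~\eqref{eq:crown}. Its critical pairs are the incomparable pairs $(a_i,b_j)$. Their lifts are the pairs $(\{i\},[j-k,j])$ with $0\le j-i\le k$, which we abbreviate to $(i,j)$. Then
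\begin{equation}\label{eq:step}
(i,j)\prec(i',j')\quad\Longleftrightarrow\quad i'\ge j+1\ \text{ and }\ j'\ge i+k+1.
\end{equation}
We first recover Theorem~\ref{thm:old} and Trotter's formula.

\begin{corollary}\label{cor:crown}
We have $\chi_c(G_n^k)=2(n+k)/(k+2)$, and both $\chi(G_n^k)$ and $\dim(S_n^k)$ equal the ceiling of this number.
\end{corollary}

\begin{proof}
By~\eqref{eq:step}, each step of a chain increases $i+j$ by at least $k+2$, while $\rho$ increases it by $2N$. So $\lambda\le2N/(k+2)$. Iterating the step $(i,j)\mapsto(j+1,i+k+1)$ gives a closed chain of length $2N$ and winding number $k+2$. Thus $\lambda=2N/(k+2)>2$. Now apply Lemma~\ref{lem:sort} and Proposition~\ref{pro:upper}.
\end{proof}

\begin{lemma}\label{lem:one}
If $S$ is an independent set in $G_n^k$, then $\dim(S)\le2$.
\end{lemma}

\begin{proof}
Let $(i,j)\prec(i',j')$ be lifts of pairs in $S$. By Lemma~\ref{lem:adj}, $(i',j')\not\prec(i+N,j+N)$. Hence $j'\ge i+N$ or $i'\ge j+N-k$. In either case, \eqref{eq:step} gives $i'+j'>i+j+N$. So $\lambda(S)<2$, and Proposition~\ref{pro:upper} applies.
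\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-3}]
Here $t(S)=4$. By Theorem~\ref{thm:minmax}, if $\dim(S)\ne\chi(S)$, then $\lambda(S)<4$ and so $\dim(S)\le4$. Lemma~\ref{lem:one} leaves only the four listed possibilities.

Now consider $S_6^5$, where $N=11$ and $\chi(G_6^5)=\dim(S_6^5)=4$. Put
\[
S'=\{(a_i,b_i):i\in\Z_{11}\},\qquad S''=\{(a_i,b_{i+5}):i\in\Z_{11}\}.
\]
Any two indices can be named $i$ and $j$ so that $j-i\in\{0,\dots,5\}$. Then $a_i\not<b_j$ and $a_j\not<b_{i+5}$. So both $S'$ and $S''$ are independent.

We claim that a linear extension $L$ reverses at most $7$ pairs of $S'\cup S''$. Let $a_i$ be the lowest element in $L$ among the first coordinates of the reversed pairs. Some $b$ lies below $a_i$ in $L$, and hence below all these first coordinates. Only $6$ minimal elements are incomparable to $b$, so there are at most $6$ first coordinates.

Moreover, only the highest of them can occur in two reversed pairs. Indeed, suppose $b_j$ and $b_{j+5}$ are both below $a_j$ in $L$. No other minimal element is incomparable to both $b_j$ and $b_{j+5}$, so none is above $a_j$ in $L$. This proves the claim.

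Since $11>7$, the set $S'$ realizes $(1,2)$. Since $22>3\cdot7$, the set $S'\cup S''$ realizes $(2,4)$; its chromatic number is not $1$ by Lemma~\ref{lem:one}. Add the remaining critical pairs to $S'\cup S''$ one at a time. The dimension stays $4$ while the chromatic number rises to $4$, so we pass through $(3,4)$. Finally, delete pairs from $S'\cup S''$ one at a time until the dimension is $3$. By Lemma~\ref{lem:one}, the resulting set realizes $(2,3)$.
\end{proof}

\section{Exceptional Arc Orders}\label{sec:examples}

This section proves Theorem~\ref{thm:main-2}. In each construction, one color is used on an alternating cycle of size $3$ that runs around the circle, and all other color classes are reversible. We write $[a,b]$ for the arc $\{a,a+1,\dots,b\}$.

We use one simple test for reversibility. Consider a set of incomparable pairs, and list for each first coordinate $x$ the set of its partners $y$. If these sets are nested, then the set of pairs is reversible. Indeed, in an alternating cycle, choose $i$ so that $x_i$ has the smallest set of partners. Then $y_i$ is also a partner of $x_{i+1}$, contrary to $x_{i+1}\le y_i$. The same test applies with the two coordinates exchanged.

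\subsection{An Example Containing All One-Point Arcs}

In $\Z_9$, define points $c_i$ and arcs $K_i$, for $i\in\Z_9$, by
\[
(c_0,K_0)=(0,[0,3]),\qquad(c_1,K_1)=(2,\{2\}),\qquad(c_2,K_2)=(4,[1,4]),
\]
together with $c_{i+3}=c_i+3$ and $K_{i+3}=K_i+3$. Let $Q$ consist of the nine one-point arcs and the nine complements $y_i=\overline{K_i}$. We write $a$ for the arc $\{a\}$.

\begin{proposition}\label{pro:Q}
The arc order $Q$ has dimension $5$, and its graph of critical pairs has chromatic number $4$.
\end{proposition}

\begin{proof}
As noted at the end of Section~\ref{sec:ind}, the first coordinate of a critical pair is a point. Every point is the intersection of the arcs $K_i$ that contain it, so no pair of two points is critical. Thus each critical pair has the form $(a,y_i)$ with $a\in K_i$.

Let $u_i=(c_i,y_i)$. Give $u_0,u_3,u_6$ one color. They are independent, because $c_{i+3}\in K_i$ for $i=0,3,6$. The other pairs with second coordinate $y_1$, $y_0$ or $y_2$ have the nested partner sets $\{2\}\subset[1,3]\subset[1,4]$. So they form a reversible set, as do its two translates. This is a $4$-coloring. Splitting the first class into $\{u_0\}$ and $\{u_3,u_6\}$ shows that $\dim(Q)\le5$.

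For the lower bounds, note that $K_0$ contains $c_8,c_0,c_1,c_3$, that $K_1$ contains $c_1$, and that $K_2$ contains $c_8,c_1,c_2,c_3$. So the non-adjacent pairs among the $u_i$ are $u_iu_{i+1}$ for all $i$, and $u_iu_{i+3}$ for $i\not\equiv1\pmod3$. Three numbers from $\{\pm1,\pm3\}$ sum to $0$ modulo $9$ only when all are $3$ or all are $-3$. Hence the only independent sets of size greater than $2$ are $\{u_0,u_3,u_6\}$ and $\{u_2,u_5,u_8\}$, and three colors do not suffice.

Both triples are alternating cycles. For the first, $0\notin K_3$, $3\notin K_6$ and $6\notin K_0$. For the second, $7\notin K_2$, $1\notin K_5$ and $4\notin K_8$. So a reversible set contains at most two of the nine pairs $u_i$, and $\dim(Q)\ge5$.
\end{proof}

\subsection{Examples with Chromatic Number $4$, $5$, $6$ and $7$}

In $\Z_{18}$, define arcs $x_i$ and $y_i$, for $i\in\Z_{15}$, by the following table and the rules $x_{i+5}=x_i+6$ and $y_{i+5}=y_i+6$. The last row lists $M_i=\{j:x_i\not\le y_j\}$.
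\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\ \hline
x_i&[0,3]&\{1\}&[1,4]&\{2\}&\{5\}\\
\bar y_i&[-3,0]&\{1\}&\{4\}&[2,5]&\{5\}\\
M_i&\{0,1,3,5\}&\{1\}&\{1,2,3,5\}&\{3\}&\{3,4,5\}
\end{array}
\]
The indices $5b,\dots,5b+4$ form \textit{block} $b$, for $b=0,1,2$. Let $d\in\{4,5,6,7\}$. In $7-d$ of the blocks, discard the indices $5b+3$ and $5b+4$, also removing them from the sets $M_i$. Exactly $2d+1$ indices remain. Let $P_d$ consist of the arcs $x_i$ and $y_i$ with these indices. Statements about block $0$ below apply to the other blocks by translation.

\begin{proposition}\label{pro:Pd}
The arc order $P_d$ has dimension $d+1$, and its graph of critical pairs has chromatic number $d$.
\end{proposition}

\begin{proof}
We begin with the lower bounds. Let $u_i=(x_i,y_i)$. Then $u_i$ and $u_j$ are non-adjacent exactly when $j\in M_i$ or $i\in M_j$. Up to translation, the non-adjacent pairs of indices are among
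\[
01,\quad03,\quad05,\quad12,\quad23,\quad25,\quad34,\quad45.
\]
Each joins an even and an odd member of $\{0,\dots,5\}$. An index from $1$ to $4$ occurs in no other translate of this list. So the only independent set of size greater than $2$ is $\{u_0,u_5,u_{10}\}$, and coloring the $2d+1$ pairs $u_i$ takes at least $d$ colors.

This triple is an alternating cycle, since $x_5\le y_0$, $x_{10}\le y_5$ and $x_0\le y_{10}$. So a reversible set contains at most two of the $u_i$, and $\dim(P_d)\ge d+1$.

For the upper bounds, we first find the critical pairs that are not of the form $(x_i,y_j)$.

\smallskip
\noindent\textit{Pairs $(y_j,x_i)$.} The arc $y_j$ contains at least two of $x_1,x_6,x_{11}$, while $x_i$ contains at most one. So these pairs are not critical.

\smallskip
\noindent\textit{Pairs $(x_i,x_{i'})$.} Criticality requires $M_i\subseteq M_{i'}$. The only such inclusions with $i\ne i'$ are $M_1\subseteq M_0,M_2$ and $M_3\subseteq M_0,M_2,M_4$. Since $x_1$ and $x_3$ are contained in both $x_0$ and $x_2$, only $(x_3,x_4)$ is possible.

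\smallskip
\noindent\textit{Pairs $(y_j,y_{j'})$.} Criticality requires $M^{j'}\subseteq M^j$, where $M^j=\{i:j\in M_i\}$. Before any indices are discarded,
\[
M^1=\{0,1,2\},\quad M^2=\{2\},\quad M^3=\{0,2,3,4\},\quad M^4=\{4\},\quad M^5=\{0,2,4,5\}.
\]
Before or after discarding, the only inclusions with $j\neq j'$ are $M^2\subseteq M^1,M^3,M^5$ and $M^4\subseteq M^3,M^5$. Since $\bar y_2$ and $\bar y_4$ are contained in both $\bar y_3$ and $\bar y_5$, only $(y_1,y_2)$ is possible.

\smallskip
Let $W$ consist of $u_0,u_5,u_{10}$ and those translates of $(x_3,x_4)$ and $(y_1,y_2)$ that are present in $P_d$. The element $x_4$ is minimal, so in an alternating cycle, the pair after $(x_3,x_4)$ has first coordinate $x_4$. The element $y_1$ is maximal, so the pair before $(y_1,y_2)$ has second coordinate $y_1$. No pair in $W$ has either property. Thus an alternating cycle in $W$ uses only $u_0,u_5,u_{10}$, and it needs all three. It follows that $W$ is independent and that $W-\{u_0\}$ is reversible.

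The remaining critical pairs have the form $(x_i,y_j)$. Those with $i\in\{0,1,2\}$ form a reversible set, because $M_1\subseteq M_0-\{0\}\subseteq M_2$. Those with $i\in\{3,4\}$ form another, because $M_3\subseteq M_4$. Over the three blocks, this gives $3+(d-4)=d-1$ reversible sets. Adding $W$ gives a $d$-coloring. Adding $\{u_0\}$ and $W-\{u_0\}$ instead shows that $\dim(P_d)\le d+1$.
\end{proof}

Propositions~\ref{pro:Q} and~\ref{pro:Pd} together prove Theorem~\ref{thm:main-2}.

\section{Closing Remarks}\label{sec:close}

Given the arcs, the density can be computed in polynomial time, since its reciprocal is a minimum cycle mean~\cite{Karp}. So the dimension of an arc order of height two can be computed in polynomial time from its arcs. It is $\lceil\lambda\rceil$ when $\lambda>3$, and otherwise Theorem~\ref{thm:cogis} reduces the problem to testing whether $G$ is bipartite. For an arbitrary arc order and any $d\ge8$, Theorem~\ref{thm:minmax} shows that $\dim(P)\le d$ if and only if $\lambda(\Crit(P))\le d$.

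The thresholds in Theorem~\ref{thm:main-1} are exact, but we have not determined everything that happens below them. By Theorems~\ref{thm:minmax} and~\ref{thm:cogis}, an arc order with $\dim(P)\ne\chi(G)$ satisfies
\[
3\le\chi(G)\le7\quad\text{and}\quad\dim(P)\le\min\{\chi(G)+2,\,8\}.
\]
We do not know whether an exception can have $\chi(G)=3$, nor whether the difference $\dim(P)-\chi(G)$ can be $2$. If both answers are negative, then the four pairs of values in Theorem~\ref{thm:main-2} are the only exceptions.

\end{document}
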